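# EXACT ASYMPTOTICS FOR THE BAYES REGRET OF MULTISTAGE TRIALS

Claude

*Autonomous unpublished manuscript*

Suppose $N$ patients are allocated among several treatments in $M$ stages, each stage being planned from the responses to the earlier ones. The least attainable Bayes regret is understood at two extremes. It is a known multiple of $\sqrt N$ for two stages, and a known multiple of $\log^2N$ for fully sequential allocation.

We treat every case in between. For exponential family responses, any fixed number of treatments and a broad class of continuous priors, the regret is asymptotic to $C_MN^{1/M}+B\log^2N$, uniformly in $2\le M\le\log N$, with explicit constants. We also obtain asymptotically optimal stage sizes, and a necessary and sufficient condition on $M$ for matching the fully sequential optimum. The method is to express the cost of a stage as the expected value of a functional of the posterior, under a parameter at which two treatments tie.

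**1. Introduction.** Suppose $K\ge2$ treatments, or arms, give IID responses from an exponential family. Arm $i$ has mean $\theta_i$, and $\theta=(\theta_1,\dots,\theta_K)$ has prior density $w$. Before stage $m=1,\dots,M$, a design uses all earlier responses to choose the numbers $n_m=(n_{m,1},\dots,n_{m,K})$ of patients on each arm. Stages may be empty, and their sizes $|n_m|$ add up to $N$. Write $\theta^*=\max_i\theta_i$ and $\Delta_i=\theta^*-\theta_i$. The Bayes regret of the design is

$$R=\int E_\theta\Big[\sum_{m,i}n_{m,i}\Delta_i\Big]w(\theta)\,d\theta,$$

and $R_M(N)$ is its infimum over designs. Randomization cannot lower a Bayes risk, so we consider nonrandomized designs.

This problem goes back to Anscombe [1] and Colton [8], and is now also called the Bayesian batched bandit. Dynamic programming solves it in principle, but does not say how large the stages should be or what another stage is worth. Earlier work falls into three groups.

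The first takes $M$ small. For $M=2$, the first stage and the regret are of order $\sqrt N$. The constants were found by Canner [2] and by Cheng, Su and Berry [5] for binary responses; see [21] for exponential families. Designs with more stages are studied in [4, 9] and computed in [12]. We know of no asymptotic equivalent of $R_M(N)$ for any fixed $M\ge3$.

The second takes $M=N$. Chernoff and Petkau [6] treated paired sampling. Lai [16] showed, under his conditions on the prior, that the optimal regret is asymptotic to $B\log^2N$, with $B$ as in (2.3) below.

The third is frequentist. Perchet, Rigollet, Chassang and Snowberg [20] and Gao, Han, Ren and Zhou [11] identified the exponent $1/M$ for gap-dependent regret, up to logarithmic factors; see also [10]. It is shown in [11] that order $\log N/\log\log N$ stages are needed for logarithmic regret. These bounds do not determine $R_M(N)$. The local expansions in [13, 19] concern stages of comparable size, which is not the optimal regime here.

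Our goal is the formula

$$R_M(N)\sim C_MN^{1/M}+B\log^2N,\qquad 2\le M\le\log N.\tag{1.1}$$

The reader who wants only the resulting sample sizes will find them in Section 4.

Our strategy comes from Clarke and Yuan [7]. They write a sample size criterion as $E_{\theta_0}F(W(\cdot|X^n))$, the mean under a fixed parameter of a functional of the posterior. They then replace the posterior by its normal approximation, using almost sure expansions of Johnson's type [15], and average over the approximately normal law of the estimator. We apply this at every stage of an adaptive design.

1.1. *An example of the techniques.* The reasoning in this subsection is informal and is not used in the proofs. Let $\phi$ be the standard normal density, and set

$$H(z)=\int_0^\infty xe^{zx-x^2/2}\,dx,\qquad G(z)=\big(\sqrt{H(z)}+\sqrt{H(-z)}\big)^2.\tag{1.2}$$

Take two normal arms with unit variance. After $N_1$ and $N_2$ responses, the posterior of $\delta=\theta_1-\theta_2$ is nearly $N(z/\sqrt\tau,1/\tau)$, where $1/\tau=1/N_1+1/N_2$ and $z$ is the usual test statistic.

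Divide the posterior expected loss from using arm 2 by the posterior density of $\delta$ at zero. The ratio is $H(z)/\tau$, and for arm 1 it is $H(-z)/\tau$. Weighting by that posterior density converts the marginal law of the data into their law under a tie, where $z$ is standard normal. On this scale, the cheapest way to raise the precision from $\tau$ to $\tau'\gg\tau$ costs $(\tau'/\tau)G(z)$. So three stages cost about

$$a\tau_1+b\,E\Big[\frac{\tau_2}{\tau_1}G(Z_1)+\frac N{\tau_2}H(-|Z_2|)\Big],$$

for constants $a,b$ and independent standard normal $Z_1,Z_2$. Optimizing $\tau_2$ after seeing $Z_1$ leaves $a\tau_1+b(2N/\tau_1)^{1/2}EG(Z)^{1/2}$, whose minimum has order $N^{1/3}$.

1.2. *Expected values under a tie.* This calculation sees only histories that are typical under a tie. Histories that are rare under a tie carry the term $B\log^2N$. The main work is to justify the calculation for all designs, with errors that do not accumulate as $M$ grows, and to show that the two costs add.

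Section 2 gives the assumptions, the posterior expansion and the reduction to ties. Section 3 states the main results and proves the lower bounds. Sections 4 and 5 give special cases and comparisons. The optimal design is constructed and analyzed in the Appendix.

**2. Theoretical context.** We make two assumptions throughout.

ASSUMPTION EF. The responses come from a one-parameter natural exponential family, indexed by its mean $t$ in an open interval $J$. On $J$, the variance $\sigma^2(t)$ is Lipschitz and at most $S$, the third absolute central moment is bounded, and $\sigma^2(t)\ge c\min\{1,\operatorname{dist}(t,\partial J)\}$ for some $c>0$.

ASSUMPTION PD. The prior density is positive and continuous on $J^K$. Moreover, $w(\theta)\le\prod_ig(\theta_i)$ for a bounded $g$ with $\int(1+|t|)g(t)\,dt<\infty$.

These cover binary responses with independent Beta priors whose parameters are at least 1, and normal responses with any nondegenerate multivariate normal prior. They also cover every family with a bounded positive continuous prior when $J$ is relatively compact in the mean space.

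The Kullback–Leibler divergence is

$$\mathrm{KL}(u,t)=\int_u^t\frac{s-u}{\sigma^2(s)}\,ds,\qquad u,t\in J.\tag{2.1}$$

By Chernoff's bound, the average of $n$ responses with mean $t$ falls at or beyond $u$ with probability at most $e^{-n\mathrm{KL}(u,t)}$. Hence the average $\hat\theta$, projected onto the closure of $J$, satisfies

$$P(|\hat\theta-t|\ge x)\le2e^{-nx^2/(2S)}.\tag{2.2}$$

Let $\mathcal T_{ij}$ be the set of $\vartheta$ at which arms $i$ and $j$ share a value $t$ that exceeds all the other coordinates $\zeta$. Write $d\vartheta=dt\,d\zeta$, and define

$$a_i=\int\Delta_iw\,d\theta,\qquad b_{ij}=\int_{\mathcal T_{ij}}\sigma^2(t)w(\vartheta)\,d\vartheta,\qquad B=\sum_{i<j}b_{ij}.\tag{2.3}$$

All are positive and finite. Under the prior, $\Delta_i$ has a bounded density on $(0,\infty)$. By dominated convergence, this density weighted by $\sigma^2(\theta^*)$ tends to $\sum_{j\ne i}b_{ij}$ at zero.

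The function $H$ is log-convex, so $G$ is even and increasing in $|z|$, with $4\le G(z)\le C(1+|z|)e^{z^2/2}$. Thus $EG(Z)^\lambda<\infty$ for $\lambda<1$, where $Z\sim N(0,1)$. Also $\psi(z):=\phi(z)H(z)=E(z+Z)_+$, whence $EH(-|Z|)=1/2$. Put

$$d_1=\tfrac12,\qquad d_r=\tfrac12\prod_{s=2}^r\big(EG(Z)^{1/s}\big)^s,\qquad\kappa=E\log G(Z).\tag{2.4}$$

The constant in (1.1) is $C_M=\min_{\nu\in(0,\infty)^K}\Phi_M(\nu)$, where

$$\Phi_M(\nu)=\sum_ia_i\nu_i+(M-1)\sum_{i<j}b_{ij}\Big\{d_{M-1}\Big(\frac1{\nu_i}+\frac1{\nu_j}\Big)\Big\}^{1/(M-1)}.\tag{2.5}$$

This function is strictly convex and coercive in $\log\nu$, so it has a unique minimizer $\nu^*$. It arises from the following limiting problem.

LEMMA 2.1. *Let $u_1>0$ be constant and $u_2,\dots,u_r>0$ be random. Let each $Z_m$ be standard normal and independent of $(u_1,\dots,u_m,Z_1,\dots,Z_{m-1})$. Then*

$$E\Big[\sum_{m=1}^{r-1}\frac{u_{m+1}}{u_m}G(Z_m)+\frac{H(-|Z_r|)}{u_r}\Big]\ge r(d_r/u_1)^{1/r}.$$

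*Equality holds if $u_{m+1}=d_{s-1}^{1/s}(u_m/G(Z_m))^{1-1/s}$, where $s=r-m+1$.*

PROOF. The case $r=1$ is immediate. For $r\ge2$, condition on $(Z_1,u_2)$ and put $x=G(Z_1)/u_1$. By induction and the arithmetic–geometric mean inequality, the conditional cost is at least

$$u_2x+(r-1)(d_{r-1}/u_2)^{1/(r-1)}\ge r(d_{r-1}x)^{1/r},$$

with equality for the stated rule. Now average over $Z_1$. □

For $1\le L<\infty$, let $H_L$ be $H$ with the integral restricted to $(0,L)$. Define $G_L$, $\kappa_L$ and $d_{r,L}$ from it, starting from $d_{1,L}=EH_L(-|Z|)$. These increase to $G$, $\kappa$ and $d_r$ as $L\to\infty$, and the lemma holds for them too. The function $\log G_L$ is Lipschitz and bounded below. Restricting the integral to $x<1/(1+|z|)$ gives $H_L(z)\ge c/(1+z^2)$.

We now define the functional. Take the pair of arms $(1,2)$, fix $\zeta$, and let $J_\zeta=\{t\in J:t>\max\zeta\}$, or $J$ if $K=2$. Let $\mathcal L(\theta_1,\theta_2)$ be the likelihood of the first $N_1$ and $N_2$ responses of the two arms, whose averages are $\bar x_1,\bar x_2$. With $\delta=\theta_1-\theta_2$ and $\tau=N_1N_2/(N_1+N_2)$, set

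$$A^\pm=\frac{\iint_{J_\zeta^2}\delta_\pm\,1\{(1+\tau)\delta^2\le SL^2\}\,w(\theta_1,\theta_2,\zeta)\mathcal L(\theta_1,\theta_2)\,d\theta_1d\theta_2}{\int_{J_\zeta}\sigma^2(s)w(s,s,\zeta)\mathcal L(s,s)\,ds}.\tag{2.6}$$

For $\vartheta=(t,t,\zeta)\in\mathcal T_{12}$, put $z=(\bar x_1-\bar x_2)\sqrt\tau/\sigma(t)$. If either count is zero, take $\tau=z=0$.

THEOREM 2.1. *Fix $\vartheta\in\mathcal T_{12}$ and $L$. For $P_\vartheta$-almost every pair of response sequences, we have the following.*

(A) *As $\tau\to\infty$, uniformly in $(N_1,N_2)$, $A^\pm\ge(1-o(1))H_L(\pm z)/\tau$.*

(B) *There is $c>0$, depending on the sequences, such that $A^\pm\ge c/\{(1+\tau)(1+z^2)\}$ for all $N_1,N_2\ge0$.*

REMARK. The bounds hold for all sample sizes at once, so they apply to sizes chosen adaptively.

PROOF OF THEOREM 2.1. Write $\sigma=\sigma(t)$. The law of the iterated logarithm gives $(\bar x_i-t)^2=O(\tau^{-1}\log\log\tau)$, so $z^2=O(\log\log\tau)$. Normalize $\mathcal L=\exp\{-\sum_iN_i\mathrm{KL}(\bar x_i,\theta_i)\}$.

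On the square $|\theta_i-t|\le\tau^{-1/3}$, we have $w\sim w(\vartheta)$. Also, by (2.1), $\mathrm{KL}(\bar x_i,\theta_i)\le(\theta_i-\bar x_i)^2/(2\sigma_\tau^2)$ with $\sigma_\tau^2=(1-C\tau^{-1/3})\sigma^2$. For independent $\theta_i\sim N(\bar x_i,\sigma_\tau^2/N_i)$, the difference $\delta$ is $N(\sigma z/\sqrt\tau,\sigma_\tau^2/\tau)$, and the complement of the square has probability $O(e^{-c\tau^{1/3}})$. Since $\tau^{-1/3}z^2\to0$, the numerator of (2.6) is at least

$$(1-o(1))\,w(\vartheta)\frac{2\pi\sigma^2}{\sqrt{N_1N_2}}\frac\sigma{\sqrt\tau}\,\phi(z)H_L(\pm z).$$

Let $\bar x$ be the pooled average. Then $\mathcal L(s,s)=\mathcal L(\bar x,\bar x)e^{-(N_1+N_2)\mathrm{KL}(\bar x,s)}$ and $\mathrm{KL}(\bar x,s)\ge(s-\bar x)^2/(2S)$. By dominated convergence, whenever $N_1+N_2\to\infty$ the denominator is asymptotic to

$$\mathcal L(\bar x,\bar x)\,\sigma^2w(\vartheta)\{2\pi\sigma^2/(N_1+N_2)\}^{1/2}.\tag{2.7}$$

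When $\tau\to\infty$, $\mathcal L(\bar x,\bar x)=e^{-z^2/2+o(1)}$. Division gives (A).

Part (A) gives (B) unless $\min(N_1,N_2)$ is bounded. Each individual $A^\pm$ is positive, so it remains to consider fixed $N_1$ and $N_2\to\infty$, and the symmetric case. Normalize the likelihood of arm 2 to have maximum 1. By (2.7), the denominator is $O(N_2^{-1/2})$. In the numerator, restrict $\theta_2$ to within $N_2^{-1/2}$ of $\bar x_2$, and $\theta_1$ to a small fixed interval on the appropriate side of $t$. This gives a lower bound $cN_2^{-1/2}$. □

For a given design, let $N_{m,i}$ be the count of arm $i$ after stage $m$. Let $\tau_m,z_m,A^\pm_m$ be the above quantities at that time, and put

$$Y_m=n_{m,1}A^-_{m-1}+(|n_m|-n_{m,1})A^+_{m-1}.$$

The same definitions apply to every pair of arms.

PROPOSITION 2.1. *Every design satisfies*

$$R\ge\sum_ia_in_{1,i}+\sum_{i<j}\int_{\mathcal T_{ij}}E_\vartheta\Big[\sum_{m=2}^MY_m\Big]\sigma^2(t)w(\vartheta)\,d\vartheta+R'.\tag{2.8}$$

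*Here $R'$ is the part of the regret incurred in stages $m\ge2$ with $(1+\tau_{m-1})\delta^2>SL^2$, where $\tau$ and $\delta$ refer to the two best arms under $\theta$.*

PROOF. The first term is the cost of stage 1. Partition the parameter space by the two best arms. If these are 1 and 2, then $\Delta_1=\delta_-$ and $\Delta_l\ge\delta_+$ for $l\ne1$.

For fixed $\zeta$, the density of the data preceding stage $m$ is $\mathcal L(\theta_1,\theta_2)$ times a factor free of $(\theta_1,\theta_2)$, and $n_m$ is a function of these data. Integrate the loss over $(\theta_1,\theta_2)$ first, and multiply and divide by the denominator of (2.6). Integration over the data and $\zeta$ gives the second term. □

**3. Asymptotics for the regret.** Our main result is the following.

THEOREM 3.1. *As $N\to\infty$,*

$$R_M(N)=(1+o(1))\{C_MN^{1/M}+B\log^2N\}\tag{3.1}$$

*uniformly in $2\le M\le\log N$, and $R_M(N)\sim B\log^2N$ uniformly in $M\ge\log N$. As $M\to\infty$, $C_M/M\to Be^\kappa$. For fixed $M$, every sequence of designs attaining (3.1) has $n_{1,i}\sim\nu_i^*N^{1/M}$.*

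Write $q=N^{1/M}$. By passing to subsequences, it suffices to consider three regimes:

- (I) $M$ is constant.
- (II) $M\to\infty$, $M\le\log N$ and $Mq/\log^2N\to\rho\in(0,\infty]$.
- (III) $M\ge\log N$, or $Mq=o(\log^2N)$.

Since $Mq=(q/\log q)\log N$, we eventually have $q\ge\log N$ in (I) and (II). Theorem 3.1 will follow from the next two results.

THEOREM 3.2. *Consider any sequence of designs.*

(i) *In regime (I), if $n_1/q\to\nu\in[0,\infty)^K$, then $\liminf R/q\ge\Phi_M(\nu)$. Here $\Phi_M(\nu)=\infty$ if some $\nu_i=0$.*

(ii) *In regime (II), $R\ge(1-o(1))B(e^\kappa Mq+\log^2N)$.*

(iii) *For arbitrary $M$, $R\ge(1-o(1))B\log^2N$.*

REMARK. Part (iii) is Lai's bound [16], and Step 4 below is the change of measure of [16, 17]. We include it because (ii) needs a refinement of the argument.

PROOF OF THEOREM 3.2. Fix $L$. In Steps 1–3 we work under $P_\vartheta$ for a fixed $\vartheta\in\mathcal T_{12}$, with $q\ge\log N$. All $O_P$ and $o_P$ terms are uniform in $m$.

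*Step 1: Bounds for one stage.* Let $s_{m,i}$ be the centered sum of the responses of arm $i$ after stage $m$. By the law of the iterated logarithm, $\max_ms_{m,i}^2/N_{m,i}=O_P(\log\log N)$. By Cauchy–Schwarz, this maximum is also at most the sum over stages of the squared centered stage sums, each divided by its sample size. That sum has mean at most $M\sigma^2$.

So the maximum, and hence $\max_mz_m^2$, is $O_P(\ell)$, where $\ell=\min(M,\log\log N)\le\log q$. Theorem 2.1(B) gives

$$|n_m|\le O_P(\ell)(1+\tau_{m-1})Y_m,\qquad m\ge2.\tag{3.2}$$

Call stage $m$ *large* if $1+N_{m,i}\ge\sqrt q\,(1+N_{m-1,i})$ for $i=1,2$. This is decided before the stage. In a large stage, the earlier responses contribute $O_P(\ell^{1/2}q^{-1/4})=o_P(1)$ to $z_m$. By the central limit theorem, the contribution of the new responses has a conditional law tending uniformly to $N(0,1)$.

Cauchy–Schwarz gives $N_1A^-+N_2A^+\ge\tau(\sqrt{A^+}+\sqrt{A^-})^2$. Therefore, if stages $m-1$ and $m$ are large, Theorem 2.1(A) yields

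$$Y_m\ge(1-o_P(1))\frac{\tau_m}{\tau_{m-1}}G_L(z_{m-1}).\tag{3.3}$$

*Step 2: Fixed $M$.* Put $u=(1/\nu_1+1/\nu_2)^{-1}$. We claim that

$$\liminf q^{-1}E_\vartheta\sum_{m\ge2}Y_m\ge(M-1)(d_{M-1,L}/u)^{1/(M-1)}.\tag{3.4}$$

We may assume the left side is finite and pass to a subsequence attaining it, so that $Y_m=O_P(q)$.

By (3.2) and induction, the first $m$ stages have total size $O_P(q^m)$. Hence $|n_M|/N\to1$ in probability, and (3.2) gives $q^{M-1}/\tau_{M-1}=O_P(1)$. If $q^m/\tau_m=O_P(1)$ with $m\ge2$, then $q^m/|n_m|=O_P(1)$, and (3.2) gives $q^{m-1}/\tau_{m-1}=O_P(1)$.

Thus $\log u_m$ is tight for every $m<M$, where $u_m=\tau_m/q^m$. In particular $u>0$, and all stages before the last are large with probability tending to one. So (3.3) holds for $2\le m<M$, and Theorem 2.1(A) gives

$$Y_M/q\ge(1-o_P(1))H_L(-|z_{M-1}|)/u_{M-1}.$$

Along a further subsequence, $(u_m,z_m)_{m<M}$ converges in law. By Step 1, the limit has the independence required in Lemma 2.1. That lemma and Fatou's lemma prove (3.4). Insert (3.4) in (2.8), apply Fatou's lemma in $\vartheta$, and let $L\to\infty$. This proves (i).

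*Step 3: Growing $M$.* In regime (II) we may assume $R=O(Mq)$, so that $|n_1|=O(Mq)$. We claim that, for every $\varepsilon>0$,

$$P_\vartheta\Big(\sum_{m\ge2}Y_m\le(1-\varepsilon)e^{\kappa_L}Mq\Big)\to0.\tag{3.5}$$

We work on the event $\sum Y_m\le e^\kappa Mq$. Summing (3.2) gives $N\le O_P(\ell)Mq(1+\tau_{M-1})$.

Let $v_m$ be any one of $1+N_{m,1}$, $1+N_{m,2}$ and $1+\tau_m$. Then $v_1=O(Mq)$, $v_m\ge1+\tau_m$ and $v_m-v_{m-1}\le|n_m|$. Consequently,

$$\sum_{m=2}^{M-1}\log\frac{v_m}{qv_{m-1}}\ge-O_P(\log M),\tag{3.6}$$

$$\log\frac{v_m}{qv_{m-1}}\le O_P(\log\ell)+\log(1+Y_m/q).\tag{3.7}$$

If stage $m$ is not large, the left side of (3.7) is below $-\frac12\log q$ for one of the two arms. Also $\sum\log(1+Y_m/q)=O(M)$. So (3.6) and (3.7) show that only $O_P(M\log\ell/\log q)$ of the stages $2,\dots,M-1$ fail to be large.

Call $m\in\{3,\dots,M-1\}$ *good* if stages $m-1$ and $m$ are large. The remaining indices number $o_P(M)$. The right side of (3.7) sums to $o_P(M)$ over them. For its first term this holds because $\log^2\ell=o(\log q)$ and $\log\ell=o(M)$, and for its second by Jensen's inequality.

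Now take $v_m=1+\tau_m$ in (3.6), and use (3.3) at the good indices. We get

$$\sum_{m\text{ good}}\log(Y_m/q)\ge\sum_{m\text{ good}}\log G_L(z_{m-1})-o_P(M).$$

Let $f=\min(\log G_L,\Lambda)$, a bounded Lipschitz function. By Step 1 and Chebyshev's inequality for martingale differences, $\sum_{m\text{ good}}f(z_{m-1})=MEf(Z)+o_P(M)$. The arithmetic–geometric mean inequality gives $\sum Y_m/q\ge Me^{Ef(Z)}-o_P(M)$. Taking $\Lambda$ large proves (3.5).

By Fatou's lemma, the second term of (2.8) is at least $(Be^{\kappa_L}-o(1))Mq$. Letting $L\to\infty$ proves (ii) when $\rho=\infty$.

*Step 4: The sequential bound.* For (iii), and for (ii) with $\rho<\infty$, we may assume $R=O(\log^2N)$. Fix a compact $\mathcal D\subset\mathcal T_{12}$ and a small $\varepsilon>0$. For $(t,t,\zeta)\in\mathcal D$ and $N^{-1/2+\varepsilon}\le\Delta\le1/\log N$, set

$$\theta=(t,t-\Delta,\zeta),\qquad\theta'=(t,t+\varepsilon\Delta,\zeta),$$

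$$x=\log(N\Delta^2),\qquad n^*=\frac{2(1-\varepsilon)\sigma^2(t)x}{(1+\varepsilon)^2\Delta^2}.$$

Give this range of $\Delta$ the measure $\lambda(d\Delta)=d\Delta/(\Delta\log N)$.

Under $\theta$, the log likelihood ratio against $\theta'$ from $\lfloor n^*\rfloor$ responses of arm 2 has mean $(1-\varepsilon+o(1))x$ and variance $O(x)$. Under $\theta'$, the event $N_{M,2}\le n^*$ entails a loss of at least $\varepsilon\Delta N/2$. Let $r(\theta')$ be the expected loss at $\theta'$. Kolmogorov's maximal inequality and a change of measure give

$$P_\theta(N_{M,2}\le n^*)\le O(1/x)+e^{(1-\varepsilon/2)x}\frac{2r(\theta')}{\varepsilon\Delta N}\le o(1)+\frac2\varepsilon N^{-\varepsilon^2}\Delta\,r(\theta').$$

Since $w$ is bounded below near $\mathcal D$ and $R=O(\log^2N)$, the integral of this bound against $\lambda(d\Delta)\,d\vartheta$ tends to zero. So the regret due to arm 2 at these $\theta$ is at least

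$$\iint\Delta n^*w(\theta)\,d\Delta\,d\vartheta-o(\log^2N)=(1-O(\varepsilon)-o(1))\frac{\log^2N}2\int_{\mathcal D}\sigma^2w\,d\vartheta.\tag{3.8}$$

Let $\varepsilon\downarrow0$ and $\mathcal D\uparrow\mathcal T_{12}$. Different ordered pairs of arms involve disjoint sets of $\theta$, so summing over them proves (iii).

*Step 5: The two costs add.* In regime (II) with $\rho<\infty$, it remains to show that $R'\ge(B-o(1))\log^2N$ for each fixed $L$. Call stage $m$ *early* if $(1+\tau_{m-1})\Delta^2\le SL^2$. Let $\mathcal E_\Delta$ be the event that early stages assign more than $\varepsilon\Delta^{-2}\log N$ patients to arm 2. It suffices to prove

$$\iint P_\theta(\mathcal E_\Delta)\,\lambda(d\Delta)\,d\vartheta\to0,\tag{3.9}$$

because discarding the early stages then lowers (3.8) by only $O(\varepsilon)\log^2N$.

The event $\mathcal E_\Delta$ is determined by the data preceding the last early stage. In those data, one of the two arms has at most $2SL^2/\Delta^2$ responses. Moving that arm's mean by $\Delta$ produces a tie, and the corresponding log likelihood ratio has bounded mean and variance. Kolmogorov's inequality gives, for large $\Lambda$,

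$$P_\theta(\mathcal E_\Delta)\le O(\Lambda^{-2})+e^\Lambda\{P_{(t,t,\zeta)}(\mathcal E_\Delta)+P_{(t-\Delta,t-\Delta,\zeta)}(\mathcal E_\Delta)\}.$$

After a translation in $t$, it is enough to show that $\lambda\{\Delta:\mathcal E_\Delta\text{ occurs}\}\to0$ in the measure $P_\vartheta\,d\vartheta$, on a slightly larger compact set.

The indicator of $\mathcal E_\Delta$ is at most $\sum_{m\text{ early}}\min\{1,n_{m,2}\Delta^2/(\varepsilon\log N)\}$. Integrating over $\Delta$,

$$\lambda\{\Delta:\mathcal E_\Delta\text{ occurs}\}\le\frac1{\log N}\sum_{m=1}^M\Big[1+\log\Big(1+\frac{Cn_{m,2}}{(1+\tau_{m-1})\log N}\Big)\Big].$$

By (2.8), (3.2) and Markov's inequality, $\sum_mn_{m,2}/(1+\tau_{m-1})=O_P(\ell\log^2N)$ in that measure. Since $\log N=M\log q$, Jensen's inequality bounds the last display by

$$\frac{1+\log(1+O_P(\ell\log q))}{\log q}=o_P(1).$$

This proves (3.9). Combining it with Step 3 in (2.8), and letting $L\to\infty$, proves (ii). □

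THEOREM 3.3. *In regime (I), there are designs with $R\le(C_M+o(1))q$. If $M\to\infty$ and $q\ge\log N$, then for each $\eta>0$ there are designs with*

$$R\le(1+\eta+o(1))B(e^\kappa Mq+\log^2N).$$

PROOF. See the Appendix. □

PROOF OF THEOREM 3.1. Since $(EG^{1/s})^s\to e^\kappa$, we have $d_r^{1/r}\to e^\kappa$. Taking $\nu_i=1$ in (2.5) gives $\limsup C_M/M\le Be^\kappa$. Hence $\nu_i^*=O(M)$, and (2.5) then gives the matching lower limit.

Theorems 3.2 and 3.3 now settle regimes (I) and (II), and regime (III) when $q\ge\log N$. If $q<\log N$, use only $M'=\lfloor\log N/\log\log N\rfloor$ stages, for which $M'N^{1/M'}=o(\log^2N)$. The assertion about $n_1$ follows from Theorem 3.2(i) and the uniqueness of $\nu^*$. □

**4. Special cases.** We record four consequences of Theorem 3.1.

EXAMPLE 1. For two stages, put $b_i=\sum_{j\ne i}b_{ij}$. The minimization in (2.5) separates, and

$$n_{1,i}\sim\sqrt{b_iN/(2a_i)},\qquad C_2=\sum_i\sqrt{2a_ib_i}.$$

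With $K=2$, this is the square root rule of [5, 21].

EXAMPLE 2. For two arms and any fixed $M$,

$$C_M=M\big\{(\sqrt{a_1}+\sqrt{a_2})^2d_{M-1}B^{M-1}\big\}^{1/M},\qquad n_{1,i}\sim\frac{C_MN^{1/M}}{M\sqrt{a_i}\,(\sqrt{a_1}+\sqrt{a_2})}.$$

The first stage bears a fraction $1/M$ of the regret. Later stage sizes are given by (A.1) and (A.2).

EXAMPLE 3. For two normal arms with variance $\sigma^2$ and independent $N(0,s^2)$ priors, $a_i=s/\sqrt\pi$ and $B=\sigma^2/(2s\sqrt\pi)$. So, for $2\le M\le\log N$,

$$R_M(N)\sim\frac{\sigma^2}{2s\sqrt\pi}\Big\{M\Big(\frac{8d_{M-1}s^2N}{\sigma^2}\Big)^{1/M}+\log^2N\Big\}.$$

EXAMPLE 4. To see how many stages are enough, put

$$x_N=\frac{\log N}M-\log\log N-\log\log\log N.$$

Since $Mq=(q/\log q)\log N$, we have $R_M(N)\sim R_N(N)$ if and only if $x_N\to-\infty$. If $x_N\to x\in\mathbb R$, then

$$R_M(N)/R_N(N)\to1+e^{\kappa+x}.$$

This limit does not depend on the family, the prior or the number of arms.

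**5. Comparisons with exact results and numerical evaluations.** We use two binary arms with independent uniform priors, for which $a_1=a_2=B=1/6$.

5.1. *Exact results.* Give $n$ patients to each arm in the first of two stages. The success counts are independent and uniform on $\{0,\dots,n\}$, so the larger posterior mean has expectation $\frac12+n/\{6(n+1)\}$. The regret is exactly

$$\frac n3+\frac{N-2n}{6(n+1)}.$$

Its minimum over real $n$ is $(\sqrt{2N+4}-2)/3$. This agrees with Example 1, which gives $C_2=\sqrt2/3$.

5.2. *Numerical evaluations.* The trapezoidal rule applied to (2.4) gives $e^\kappa\approx7.2$ and the approximate values in Table 1. The proofs do not use these values.

TABLE 1. *Constants for two binary arms with uniform priors*

| $M$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $d_{M-1}$ | 0.5 | 4.8 | 40 | 320 |
| $C_M$ | 0.47 | 1.3 | 2.4 | 3.5 |
| $\nu_i^*$ | 0.71 | 1.3 | 1.8 | 2.1 |

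**6. Final remarks.** The prior enters the answer only through the mean gaps $a_i$ and the tie weights $b_{ij}$. In the design below, it is used only to size the first stage.

The results are first order, and we make no claim about accuracy at moderate $N$. They also do not cover unbounded prior densities or a number of arms growing with $N$.

## APPENDIX

Here we prove Theorem 3.3. Elimination on a geometric grid is standard [11, 20]. The use of one stage to estimate the gap and the next to confirm it has precedents in [14, 18]. The sizing rule (A.1)–(A.2) is what produces $C_M$.

We have $M\le\log N\le q$. A quantity is *negligible* if it is $O(q^{-p})$ for every $p$. The design has fixed parameters $\nu\in(0,\infty)^K$ and $\beta>0$, numbers $\beta_m\in[\beta,1/2]$, and bounded numbers $c_m$. They are chosen in Step 4. Put

$$h=(\log q)^{1/3},\qquad\varepsilon=(\log q)^{-1/4},\qquad x_m=\log(Nq^{3-m}).$$

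The design has three components, and every sample in it consists of new patients.

*Search.* The active set $\mathcal A_1$ contains all arms. In stage $m<M$, if at least two arms are active, a search sample is drawn from each. Let $\underline n_m$ be the smallest of these sample sizes, and let $\hat\theta_i$ be the projected averages. The *leader* has the largest average. A sole active arm is the leader automatically.

For $m\le M-2$, an arm is *accused* if it trails the leader by more than $\log^2q/\sqrt{\underline n_m}$, and $\mathcal A_{m+1}$ consists of the unaccused active arms. The set $\mathcal A_M$ consists of the leader of stage $M-1$. This arm receives all remaining patients, which we count as the search sample of stage $M$.

The sizes in stage 1 are $\lceil\nu_iq\rceil$. If $|\mathcal A_2|\ge3$, the sizes in stage $m$, $2\le m<M$, are $\lceil q^m\rceil$.

Suppose instead that $|\mathcal A_2|=2$, say $\mathcal A_2=\{1,2\}$. Put $y_1=-\log(1/\nu_1+1/\nu_2)$. In this Appendix, $z_m$ denotes $(\hat\theta_1-\hat\theta_2)(q^me^{y_m})^{1/2}/\sigma(\hat\theta_2)$ projected onto $[-h,h]$, or zero if the denominator vanishes. For $m\le M-2$, set

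$$y_{m+1}=(1-\beta_m)(y_m-\log G(z_m))+c_m.\tag{A.1}$$

While both arms are active, their search sizes in stage $m+1$ are

$$\Big\lceil q^{m+1}e^{y_{m+1}}\sqrt{G(z_m)/H(-z_m)}\Big\rceil\quad\text{and}\quad\Big\lceil q^{m+1}e^{y_{m+1}}\sqrt{G(z_m)/H(z_m)}\Big\rceil.\tag{A.2}$$

Before rounding, their reciprocals add to $1/(q^{m+1}e^{y_{m+1}})$. Since $|y_m|=O(h^2)$, all search sizes in stage $m$ are $q^{m+o(1)}$.

*Tests.* If arm $i$ is accused in stage $m$, with leader $j$, it is tested in stage $m+1$. Put $D=\hat\theta_j-\hat\theta_i$ and

$$\alpha_1=\hat\theta_i+\varepsilon D,\qquad\alpha_2=\hat\theta_j-2\varepsilon D,\qquad\alpha_3=\hat\theta_j-\varepsilon D.$$

Let $\bar\sigma^2$ be the supremum of $\sigma^2$ between $\hat\theta_i$ and $\hat\theta_j$, and let $Q=2\bar\sigma^2x_m+\log^3q$. Draw $\lceil Q/(\alpha_2-\alpha_1)^2\rceil$ responses from arm $i$ and $\lceil Q/(\alpha_3-\alpha_2)^2\rceil$ from arm $j$. The test *passes* if the first average is at most $\alpha_1$ and the second is at least $\alpha_3$.

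If $\theta_i\ge\theta_j$, then $\theta_i\ge\alpha_2$ or $\theta_j\le\alpha_2$. In that case, by Chernoff's bound and (2.1), the test passes with probability at most $e^{-x_m}$.

*Fallback.* If any test in stage $m+1$ fails, the search is abandoned and we continue with the arms of $\mathcal A_m$. In each stage $k=m+2,\dots,M-1$, every surviving arm gets $\lceil q^k\rceil$ patients. Arms trailing by more than $2(6Sq^{-k}\log N)^{1/2}$ are then dropped. Stage $M$ uses any survivor.

By (2.2), with probability $1-O(MN^{-3})$ all the estimates are within half of this threshold. So, if $\mathcal A_m$ contains the best arm, the expected loss of the fallback is at most

$$C\sum_{i\in\mathcal A_m}\big\{q^{m+2}\Delta_i+\min(N\Delta_i,\,q\log N/\Delta_i)\big\}.\tag{A.3}$$

The minimum has prior mean $O(q\log^2N)=O(q^3)$.

In all cases, stage $m$ has at most $q^{m+o(1)}$ patients. For tests, this uses $D^{-2}\le\underline n_m$ and $M\le q$. The first $M-1$ stages thus use $o(N)$ patients, and the design is feasible.

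PROOF OF THEOREM 3.3. *Step 1: Mishaps.* Let $\Omega_m$ be the event that no test has failed before stage $m$ and that the best arm is in $\mathcal A_m$. Each patient after stage 1 falls into one of three classes, for some $m$ with $\Omega_m$ holding:

- (a) search or test patients in stage $m+1$;
- (b) fallback patients following a failed test in stage $m+1$;
- (c) all patients after stage $m+1$, when the best arm was accused in stage $m$ and its test passed.

Only arms in $\mathcal A_m$ are used in each class. On $\Omega_m$, (2.2) gives

$$P_\theta(i\in\mathcal A_{m+1}\mid\text{past})\le C\exp\{-\underline n_m\Delta_i^2/(C\log^4q)\},\tag{A.4}$$

where the past is the data before stage $m$. As $\Delta_i$ has a bounded density on $(0,\infty)$ and a finite mean,

$$U_m:=\int\sum_i\Delta_iP_\theta(\Omega_m,\,i\in\mathcal A_m)\,w\,d\theta\le q^{1-m+o(1)}.$$

Class (c) therefore costs at most $\sum_mNe^{-x_m}U_m=o(1)$.

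Call stage $m$ *accurate* if every search average is within $\log q/\sqrt{\underline n_m}$ of its mean. Given the past, inaccuracy has negligible probability. After an accurate stage, an accused arm $i$ and the leader $j$ satisfy $\theta_i\le\alpha_1-\varepsilon D/2$ and $\theta_j\ge\alpha_3+\varepsilon D/2$. Their test fails with probability at most $4\exp\{-\varepsilon^2\log^3q/(8S)\}$, which is negligible.

By (A.3) and the bound on $U_m$, class (b) has negligible total cost. So does class (a) after inaccurate stages.

*Step 2: Tests.* Suppose $\Omega_m$ holds, stage $m$ is accurate, and arm $i$ is accused with leader $j$. Then

$$D=\Delta_i(1+O(1/\log q)),\qquad\Delta_j\le2D/\log q,\qquad\bar\sigma^2\le\sigma^2(\theta^*)+C\min(\Delta_i,1).$$

Moreover $\Delta_i^2\ge q^{-m-o(1)}\ge1/N$, so $x_m\le\log(N\Delta_i^2)+4\log q$. Since $\varepsilon^2\log q\to\infty$, the leader's sample costs a vanishing fraction of $Q/\Delta_i$, apart from rounding. The whole test costs at most

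$$(1+o(1))\frac{2\bar\sigma^2\log(N\Delta_i^2)+C\log^3q}{\Delta_i}+2\Delta_i.$$

Each arm is accused at most once. Integrate over $\Delta_i\ge N^{-1/2}$, using the statement after (2.3) and

$$\int_{N^{-1/2}}^12\log(Nx^2)\,\frac{dx}x=\frac12\log^2N.$$

Summing over $i$, the tests cost at most

$$(B+o(1))\log^2N+O(\log^3q\,\log N)=(B+o(1))\log^2N+o(Mq).\tag{A.5}$$

*Step 3: Search.* Fix $m<M$, and consider the search patients given an inferior arm $l$ in stage $m+1$, on $\Omega_m$. Put $r_m=q^{1/20-m/2}$.

By (A.4), parameters with $\Delta_l>r_m$ contribute a negligible amount. Next consider parameters for which the best mean is within $q^{-1/20}$ of $\partial J$ or of a third arm's mean. Bound $w$ by $C\prod_{k\ne l}g(\theta_k)$ and integrate over $\theta_l$ first. By (A.4), they contribute at most $q^{1-1/20+o(1)}=o(q)$.

In the remaining case, after relabeling, $\theta=(t+\delta,t,\zeta)$ with $|\delta|\le r_m$. Here $t$ exceeds the coordinates of $\zeta$, and is separated from $\partial J$, by at least $q^{-1/20}/2$. Put $\vartheta=(t,t,\zeta)$ and $\sigma=\sigma(t)$, so that $\sigma^2\ge cq^{-1/20}$.

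Outside an event of negligible probability, the best arm is never accused and all arms other than 1 and 2 leave the active set after stage 1. We may therefore bound the cost using the recursion (A.1)–(A.2) for these two arms, continued regardless of accusations. We need two approximations.

First, for Lipschitz $f$ on $[-h,h]$, extended by constants outside this interval,

$$\big|E_\theta[f(z_m)\mid\text{past}]-Ef\big(Z+\delta(q^me^{y_m})^{1/2}/\sigma\big)\big|\le q^{-1/3}\operatorname{Lip}(f).\tag{A.6}$$

To see this, recall that a sum of independent centered variables $\xi_k$ with total variance one is within $C\sum E|\xi_k|^3$ of $N(0,1)$ in the Wasserstein distance [3]. For the standardized difference of the two averages, this bound is $O(\sigma^{-3}\underline n_m^{-1/2})=O(q^{-2/5})$. In an accurate stage the averages lie in $J$. Replacing $\sigma(\hat\theta_2)$ and $\sigma(t+\delta)$ by $\sigma$, and ignoring rounding, causes relative errors $O(q^{-2/5})$. These move the projected statistic by $O(hq^{-2/5})$ in mean, which proves (A.6).

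Second, the laws of the past under $\theta$ and $\vartheta$ have divergence at most $q^{m-1+o(1)}r_m^2/\sigma^2\le q^{-17/20+o(1)}$. By Pinsker's inequality, they are within $q^{-1/3}$ in total variation.

We apply both approximations to functions with size and Lipschitz constant $q^{o(1)}$, multiplied by $q^{m+1}|\delta|$. After integration over $|\delta|\le r_m$, the errors total $q^{1+1/10-1/3+o(1)}=o(q)$.

Let $m\le M-2$. Apart from rounding, the size for arm 2 in (A.2) is

$$q^{m+1}e^{c_m+(1-\beta_m)y_m}f(z_m),\qquad f=G^{\beta_m-1/2}H^{-1/2}.$$

On $[-h,h]$, write $f\le f_0+f(h)$ with $f_0=(f-f(h))_+$. We treat the two terms separately.

For the constant term, use (A.4) and $\underline n_m\ge cq^me^{y_m}$. Integration against $\delta_+\,d\delta$ gives $q^{-m}e^{-y_m}O(f(h)\log^4q)$. This is $q^{-m}e^{-y_m}o(1)$, because $f(h)\le Ce^{-h^2/4}$.

For $f_0$, use (A.6) and the identity

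$$\int_0^\infty\delta\,Ef_0(Z+\delta\sqrt\tau/\sigma)\,d\delta=\frac{\sigma^2}\tau\int f_0\psi\,dz.$$

The extension of $f_0$ vanishes on $[h,\infty)$. Its contribution to $\int f_0\psi$ from $(-\infty,-h]$ is at most $Cf(-h)\psi(-h)\le C\phi(h)G(h)^{1/2}=o(1)$. Hence $\int f_0\psi\le\int f\psi+o(1)$.

In both terms, we replace the law of $y_m$ by its law under $\vartheta$ before integrating over $\delta$. Arm 1 is symmetric, and $f(z)\psi(z)+f(-z)\psi(-z)=\phi(z)G(z)^{\beta_m}$. The search cost of stage $m+1$, integrated over $|\delta|\le r_m$, is thus at most

$$q\,e^{c_m}\big(\sigma^2EG(Z)^{\beta_m}+o(1)\big)E_\vartheta e^{-\beta_my_m}+o(q).\tag{A.7}$$

For $m=M-1$, arm 2 is chosen only if $z_m\le0$. Take $f_0$ equal to 1 on $(-\infty,0]$, equal to 0 on $[1/h,\infty)$, and linear in between. Then $\int f_0\psi\to1/4$, and the same argument gives

$$q\big(\sigma^2/2+o(1)\big)E_\vartheta e^{-y_{M-1}}+o(q).\tag{A.8}$$

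Let $y_m^\circ$ follow (A.1) with independent standard normal $Z_m$ in place of $z_m$. For $0<\lambda\le1$, we can write

$$e^{-\lambda y_m}=\text{const}\times\prod_{k<m}G(z_k)^{\lambda_k},\qquad0<\lambda_k\le(1-\beta)^{m-k}.$$

Apply (A.6) with $\delta=0$. Since $G\ge1$ increases in $|z|$,

$$E_\vartheta[G(z_k)^{\lambda_k}\mid\text{past}]\le(1+\lambda_kq^{-1/4})EG(Z)^{\lambda_k}.$$

The sum of the $\lambda_k$ is bounded. Successive conditioning therefore gives $E_\vartheta e^{-\lambda y_m}\le(1+o(1))Ee^{-\lambda y_m^\circ}$, and the last expectation is bounded uniformly in $m$.

Finally, $\sup_{|\delta|\le r_1}w(t+\delta,t,\zeta)$ tends to $w(\vartheta)$ and has an integrable bound by Assumption PD. Integrate (A.7) and (A.8) over $\vartheta$, sum over $m$, and add stage 1 and (A.5). We obtain

$$R\le q\sum_ia_i\nu_i+q\sum_{i<j}b_{ij}\sum_{m=1}^{M-1}\gamma_m^{ij}+(B+o(1))\log^2N+o(Mq).\tag{A.9}$$

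Here, with $y_1^\circ=-\log(1/\nu_i+1/\nu_j)$,

$$\gamma_m^{ij}=E\big[e^{y_{m+1}^\circ-y_m^\circ}G(Z_m)\big]\quad(m\le M-2),\qquad\gamma_{M-1}^{ij}=\tfrac12Ee^{-y_{M-1}^\circ}.$$

*Step 4: Choice of parameters.* For fixed $M$, take $\nu=\nu^*$, $\beta_m=1/(M-m)$ and $c_m=\beta_m\log d_{M-m-1}$. Then $u_m=e^{y_m^\circ}$ is the optimal rule in Lemma 2.1 with $r=M-1$. So (A.9) gives $R\le(C_M+o(1))q$.

For $M\to\infty$, take $\nu_i=1$, $\beta_m=\beta$ and $c_m=(1-\beta)\kappa$. Put $\xi_k=\log G(Z_k)-\kappa$. For $m\le M-2$,

$$\gamma_m^{ij}=e^\kappa E\exp\Big\{\beta\sum_{k=1}^m(1-\beta)^{m-k}\xi_k-\beta(1-\beta)^{m-1}y_1^\circ\Big\}\le e^{\kappa+C\beta},$$

because $\log Ee^{\lambda\xi_1}\le C\lambda^2$ for $0\le\lambda\le1/2$. The constant $C$ does not depend on $\beta$. The first stage and the term $\gamma_{M-1}^{ij}$ contribute $O(q)=o(Mq)$. Choosing $\beta$ so that $e^{C\beta}\le1+\eta$ completes the proof. □
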